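# Colour Refinement needs n − 1 rounds for every n ≥ 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every n ≥ 10 there is an n-vertex graph on which Colour Refinement takes n − 1 rounds to stabilise. This settles the infinitely many orders left open by Kiefer and McKay. We also study the maximum number D(n) of rounds needed to distinguish two n-vertex graphs, for which the best lower bound was n − O(√n). For all n ≥ 26 we prove that n − 2 ≤ D(n) ≤ n − 1, and that D(n) = n − 1 if n mod 6 ∈ {2, 3, 4, 5}. All constructions are explicit and can be checked by hand.

## 1. Introduction

Graphs are finite, simple and uncoloured. Colour Refinement starts from a constant colouring χ⁰, the same for all graphs, and computes

$$\chi^{i+1}_G(v)=\bigl(\chi^i_G(v),\ \{\!\{\chi^i_G(u):u\in N(v)\}\!\}\bigr).$$

Let πⁱ(G) be the partition of V(G) into the colour classes of round i. We consider two measures.

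* **Stabilisation.** WL₁(G) is the least i with πⁱ(G) = πⁱ⁺¹(G), and WL₁(n) is its maximum over graphs of order n. Trivially WL₁(n) ≤ n − 1. A graph attaining this bound is a *long-refinement graph*.
* **Distinguishing.** d(G,H) is the least i for which the multisets of round-i colours of G and H differ, if there is such an i. D(n) is the maximum of d(G,H) over all pairs of n-vertex graphs for which it is defined.

### Previous results

Krebs and Verbitsky [KV] proved that both WL₁(n) and D(n) are at least n − O(√n). Kiefer and McKay improved the first of these bounds.

**Theorem A** [KM]. *Let n ≥ 10. Then WL₁(n) ∈ {n − 2, n − 1}. If n = 12 or n mod 18 ∉ {6, 12}, then WL₁(n) = n − 1.*

They left open the orders 24, 30, 42, 48, …. They also asked for two n-vertex graphs that are distinguished only after n − 1 rounds.

Kiefer and de Mel [KdM] classified the long-refinement graphs of maximum degree at most 4. In particular, they showed that the missing orders cannot be realised with degrees 2 and 3. They record n − O(√n) as the strongest known lower bound for distinguishing.

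### New results

**Theorem 1.** *WL₁(n) = n − 1 for every n ≥ 10.*

A computation of Gödicke, reported in [KM], shows that WL₁(n) < n − 1 for 2 ≤ n ≤ 9. Thus a long-refinement graph of order n exists if and only if n = 1 or n ≥ 10.

**Theorem 2.** *Let n ≥ 26. Then n − 2 ≤ D(n) ≤ n − 1. If n mod 6 ∈ {2, 3, 4, 5}, then D(n) = n − 1. The lower bounds are attained by connected graphs, which have maximum degree 4 when n is even.*

This answers the second question of Kiefer and McKay for two thirds of all orders. For n ≡ 0, 1 (mod 6) we do not decide between n − 2 and n − 1.

For graphs of equal order, d(G,H) + 1 is the least quantifier depth of a sentence of two-variable counting logic that distinguishes them [IL, CFI]. So the worst-case quantifier depth is exactly n for the four residue classes in Theorem 2, and is n − 1 or n for the other two.

**Relation to a statement in [KdM].** Theorem 2.3 of that paper states that, for n ≥ 3, there is no pair G, H with |V(H)| ≤ |V(G)| = n that Colour Refinement "distinguishes only after n − 1 iterations". Its introduction presents this as a result about pairs of long-refinement graphs.

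Our examples do not conflict with that restricted statement: they stabilise in round n − 2 and are distinguished one round later. They do show that the statement fails for arbitrary graphs if it is read as D(n) ≤ n − 2. Section 6 gives a 16-vertex example.

**Method.** We use the six-strand tube of Kiefer and McKay and change the caps at its ends. For Theorem 1, we add a triangle to one of their families, which removes the obstruction to their one-vertex extension lemma. For Theorem 2, we introduce a 12-vertex cap containing a matching that can be twisted, in the spirit of [CFI]. The twist stays invisible until the colouring is discrete.

## 2. Four lemmas

A *split* X/X′ replaces the class X ∪ X′ by the two nonempty classes X and X′. We call the first-named part X the *test set*; either part may be chosen. The first lemma is standard, and a version appears in [KM].

**Lemma 3.** *Suppose that πⁱ arises from πⁱ⁻¹ by splits X₁/X₁′, …, Xᵣ/Xᵣ′ of distinct classes. Two vertices in one class of πⁱ remain together in πⁱ⁺¹ if and only if they have equally many neighbours in each of X₁, …, Xᵣ.*

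*Proof.* The two vertices have equally many neighbours in every class of πⁱ⁻¹. Their counts therefore agree on every unsplit class and on every Xⱼ ∪ Xⱼ′. So the counts agree on all classes of πⁱ exactly when they agree on all Xⱼ. ∎

The next lemma is a case of the extension lemma of [KM].

**Lemma 4.** *Let every vertex of G have degree 3 or 4. Let U be the set of vertices of degree 3, and suppose |U| ≠ 4. Form G⁺ by adding a vertex w with neighbourhood U. Then*

$$\pi^{i+1}(G^+)=\pi^i(G)\cup\{\{w\}\}\qquad\text{for all } i\ge 0.$$

*Proof.* In G⁺ all old vertices have degree 4 and w does not. This is the case i = 0.

Assume the formula for i. Two vertices in one class of πⁱ(G) remain together in πⁱ⁺²(G⁺) exactly when they have equally many neighbours in each class of πⁱ(G) and agree on adjacency to w. The first condition implies the second, because adjacency to w is determined by the degree in G. This gives the formula for i + 1. ∎

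**Lemma 5.** *Suppose that πᵗ(G) is discrete, that {y, y′} and {z, z′} are distinct classes of πᵗ⁻¹(G), and that the only edges between these classes are yz and y′z′. Form H by replacing these two edges with yz′ and y′z. Then d(G,H) = t + 1.*

*Proof.* We show by induction that $\chi^i_G(v)=\chi^i_H(v)$ for all v and all i ≤ t. Suppose this holds for some i ≤ t − 1. In round i, the vertices y and y′ have the same colour, as do z and z′. Exchanging the edges therefore changes no vertex's multiset of neighbouring colours, and the claim holds for i + 1. Hence G and H are not distinguished in any round up to t.

The common colouring χᵗ is injective. So the only vertex of H that could have colour $\chi^{t+1}_G(y)$ is y itself. But y has a neighbour of colour χᵗ(z) in G and none in H. Thus this colour does not occur in H. ∎

**Lemma 6.** *D(n) ≤ n − 1 for all n ≥ 2.*

*Proof.* Suppose that the n-vertex graphs G and H have the same multiset of colours in round n − 1. We show that they are never distinguished.

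Identify their vertex sets so that $\chi^{n-1}_G=\chi^{n-1}_H$. A colour records all earlier colours of its vertex, so the colourings and the partitions πⁱ agree for all i ≤ n − 1.

Suppose first that πⁱ = πⁱ⁺¹ for some i ≤ n − 2. For classes X, Y of πⁱ and v ∈ X, the number of neighbours of v in Y is determined by χⁱ⁺¹(v). It therefore depends only on X and Y, and is the same in G and H. By induction on j, all vertices of any one class X receive the same round-j colour in both graphs, for every j. So G and H are never distinguished.

Otherwise each of the first n − 1 rounds increases the number of classes. Then πⁿ⁻² consists of one pair {u, v} and singletons. For each vertex x, the colour χⁿ⁻¹(x) determines which singletons are adjacent to x. The colour χⁿ⁻¹(u) also determines whether uv is an edge. Hence G = H. ∎

## 3. The graphs

A *pair* is a set of two vertices, named by the corresponding lower-case letter. For example, $A_j=\{a_j,a_j'\}$ and M = {m, m′}. Juxtaposition denotes union. For pairs X, Y, Z we use three edge patterns:

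* the *rung* on X is the edge xx′;
* the *matching* X–Y consists of the edges xy and x′y′;
* the *fork* X → (Y, Z) joins x to both vertices of Y, and x′ to both vertices of Z.

**The tube.** Fix k ≥ 2. Take pairs $A_j,B_j,C_j$ for 1 ≤ j ≤ k, and call $V_j=A_jB_jC_j$ *column j*. Add the matchings $A_j$–$A_{j+1}$, $B_j$–$B_{j+1}$ and $C_j$–$C_{j+1}$ for 1 ≤ j < k. Add rungs on $A_j,B_j,C_j$ for 1 < j < k.

**The left cap.** Add a set L of ℓ new vertices, where ℓ ∈ {2, 4, 6}, with the following edges.

| ℓ | L | fork | matchings | rungs |
|---|---|---|---|---|
| 2 | M | A₁ → (B₁, C₁) | B₁–M–C₁ | M |
| 4 | B₀C₀ | A₁ → (B₀, C₀) | B₁–B₀–C₀–C₁ | B₁, C₁ |
| 6 | B₀MC₀ | A₁ → (B₀, C₀) | B₁–B₀–M–C₀–C₁ | B₁, M, C₁ |

The tube and the first two caps occur in [KM]. The third is one of their caps with a rung added.

**The right cap.** Add a set R of r new vertices, where r ∈ {3, 12}.

For r = 3, let R = Q ∪ {s}, where Q is a pair. Add

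* the matchings $A_k$–$Q$–$B_k$;
* rungs on $A_k,B_k,C_k,Q$;
* edges from s to $c_k,c_k',q,q'$.

This is a cap from [KM] with a triangle added on R.

For r = 12, let R = P₁P₂P₃P₄YZ, a union of six pairs. Add

* the matchings P₁–P₂–P₃–P₄, P₄–Y, P₄–Z and Y–Z;
* rungs on P₂ and P₃;
* the forks $A_k\to(P_2,P_3)$, $B_k\to(P_1,P_4)$, $C_k\to(Y,Z)$ and $P_1\to(Y,Z)$.

Call the resulting graph G(k, ℓ, r). It is connected and has 6k + ℓ + r vertices. The edge lists show that **every vertex of R has degree 4 and every other vertex has degree 3**.

**Proposition 7.** *Let G = G(k, ℓ, r) have order n. Its stable partition is discrete, and t = WL₁(G) is given by*

| | r = 3 | r = 12 |
|---|---|---|
| ℓ = 2 or 4 | n − 1 | n − 2 |
| ℓ = 6 | n − 2 | n − 3 |

*If r = 12, then Y and Z are classes of πᵗ⁻¹(G).*

## 4. Proof of Proposition 7

We determine every round. Put $W_j=L\cup V_1\cup\dots\cup V_{j-1}$. Round 1 separates the two degrees, so it performs the split $R/W_{k+1}$.

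We show that the refinement then makes six passes through the tube, advancing one column per round. A split {x}/{x′} of a pair is abbreviated to x.

| pass | split at column j | order of columns |
|---|---|---|
| 1 | $V_j/W_j$ | k, …, 1 |
| 2 | $A_j/B_jC_j$ | 1, …, k |
| 3 | $B_j/C_j$ | k, …, 1 |
| 4 | $a_j$ | 1, …, k |
| 5 | $b_j$ | k, …, 1 |
| 6 | $c_j$ | 1, …, k |

Between consecutive passes the refinement turns around in a cap. The proof is an induction along this schedule, using Lemma 3 at each step. The *current partition* is always the one produced by all splits so far.

For a test set X, let N(X) be the multiset in which each vertex v has multiplicity |N(v) ∩ X|. We write it as a sum of sets with coefficients. For example, 2A₁ + m contains a₁ and a₁′ twice each and m once. By Lemma 3, the next round divides each current class according to these multiplicities.

### 4.1. Steps inside the tube

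Suppose that the latest round performed only the split of some pass at a column j with 1 < j < k. Write $X_j$ for its test set. Let j⁻ and j⁺ be the previous and next columns of the pass. Then

$$N(X_j)=X_{j^-}+X_j^*+X_{j^+},$$

where $X_j^*$ is the set of rung partners of the vertices of $X_j$.

The set $X_{j^-}$ is a current class. So is $X_j^*$: it equals $X_j$ in passes 1–3, and it is the other singleton just created in passes 4–6. The set $X_{j^+}$ is a proper subset of a current class. Hence the next round performs exactly the split of the same pass at column j⁺.

It remains to check the steps at columns 1 and k and in the caps.

### 4.2. How to read the tables

Each row gives a split just performed. It then lists all of N(X), for the test set X of that split, in two parts.

* Each *neutral* term is a multiple of a current class, and so causes no split.
* Each *active* term is a multiple of a nonempty proper subset of a current class. It splits that class in the next round.

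The resulting split appears in the next row of the same block. The last row of a block hands over to the second column of the new pass, except in the block marked "end".

The current partition can be read off as follows. At the start of the block p → p + 1, every column has undergone exactly passes 1, …, p. The classes inside the cap are those produced so far in the same table.

### 4.3. The left caps

**Cap ℓ = 2.**

| block | split | neutral | active |
|---|---|---|---|
| 1 → 2 | V₁/L | V₂ + V₁ + 2M | A₁ |
| | A₁/B₁C₁ | B₁C₁ | A₂ |
| 3 → 4 | B₁/C₁ | B₂ + M | 2a₁ |
| | a₁ | B₁ | a₂ |
| 5 → 6 | b₁ | b₂ + a₁ | m |
| | m | b₁ + m′ | c₁ |
| | c₁ | m + a₁′ | c₂ |

**Cap ℓ = 4.**

| block | split | neutral | active |
|---|---|---|---|
| 1 → 2 | V₁/L | V₂ + 2B₀C₀ | B₁C₁ |
| | A₁/B₁C₁ | B₀C₀ | A₂ |
| 3 → 4 | B₁/C₁ | B₂ + B₁ | B₀ |
| | B₀/C₀ | B₁ + C₀ | 2a₁ |
| | a₁ | B₀ | a₂ |
| 5 → 6 | b₁ | b₂ + b₁′ | b₀ |
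| | b₀ | b₁ + a₁ | c₀ |
| | c₀ | b₀ + a₁′ | c₁ |
| | c₁ | c₀ + c₁′ | c₂ |

**Cap ℓ = 6.** The first row has two active terms, in different classes. The two splits marked † therefore occur in the same round.

| block | split | neutral | active |
|---|---|---|---|
| 1 → 2 | V₁/L | V₂ | B₁C₁ + 2B₀C₀ |
| | M/B₀C₀ † | M + B₀C₀ | none |
| | A₁/B₁C₁ † | B₀C₀ | A₂ |
| 3 → 4 | B₁/C₁ | B₂ + B₁ | B₀ |
| | B₀/C₀ | B₁ + M | 2a₁ |
| | a₁ | B₀ | a₂ |
| 5 → 6 | b₁ | b₂ + b₁′ | b₀ |
| | b₀ | b₁ + a₁ | m |
| | m | b₀ + m′ | c₀ |
| | c₀ | m + a₁′ | c₁ |
| | c₁ | c₀ + c₁′ | c₂ |

### 4.4. The right caps

**Cap r = 3.**

| block | split | neutral | active |
|---|---|---|---|
| start | $R/W_{k+1}$ | $2R$ | $V_k$ |
| | $V_k/W_k$ | $2R+V_k$ | $V_{k-1}$ |
| 2 → 3 | $A_k/B_kC_k$ | $A_{k-1}+A_k$ | $Q$ |
| | $\{s\}/Q$ | $Q$ | $C_k$ |
| | $B_k/C_k$ | $Q+B_k$ | $B_{k-1}$ |
| 4 → 5 | $a_k$ | $a_{k-1}+a_k'$ | $q$ |
| | $q$ | $a_k+q'+s$ | $b_k$ |
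| | $b_k$ | $q+b_k'$ | $b_{k-1}$ |

With this cap, the partition is discrete when pass 6 finishes.

**Cap r = 12.**

| block | split | neutral | active |
|---|---|---|---|
| start | $R/W_{k+1}$ | $3R$ | $2V_k$ |
| | $V_k/W_k$ | $R$ | $V_{k-1}$ |
| 2 → 3 | $A_k/B_kC_k$ | $A_{k-1}$ | $P_2P_3$ |
| | $P_2P_3/P_1P_4YZ$ | $2A_k+2P_2P_3$ | $P_1P_4$ |
| | $P_1P_4/YZ$ | $P_2P_3+2YZ$ | $2B_k$ |
| | $B_k/C_k$ | $P_1P_4$ | $B_{k-1}$ |
| 4 → 5 | $a_k$ | $a_{k-1}$ | $P_2$ |
| | $P_2/P_3$ | $2a_k+P_2+P_3$ | $P_1$ |
| | $P_1/P_4$ | $P_2+YZ$ | $2b_k$ |
| | $b_k$ | $P_1$ | $b_{k-1}$ |
| end | $c_k$ | $c_{k-1}$ | $Y$ |
| | $Y/Z$ | $2c_k+P_4+Z$ | $2p_1$ |
| | $p_1$ | $b_k+Y$ | $p_2$ |
| | $p_2$ | $a_k+p_1+p_2'$ | $p_3$ |
| | $p_3$ | $a_k'+p_2+p_3'$ | $p_4$ |
| | $p_4$ | $b_k'+p_3$ | $y+z$ |

The block "end" begins with the last split of pass 6. After the split of P₄, the only non-singleton classes are Y and Z. The last row shows that both split in the following round.

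### 4.5. Counting the rounds

Sections 4.1, 4.3 and 4.4 account for every round, from the partition with one class to the discrete partition with n classes. Each round adds exactly one class, with two exceptions:

* if ℓ = 6, the round marked † adds two classes;
* if r = 12, the last round adds two classes, by splitting Y and Z.

So t equals n − 1 minus the number of exceptions that occur. This proves Proposition 7. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Every order n ≥ 10 for which Theorem A does not give WL₁(n) = n − 1 is a multiple of 6 and at least 24. Write n = 6k + 6, and let G = G(k, 2, 3), which has order n − 1.

By Proposition 7, WL₁(G) = n − 2. The graph G has three vertices of degree 4, and its other 6k + 2 ≠ 4 vertices have degree 3. By Lemma 4, the n-vertex graph G⁺ satisfies WL₁(G⁺) = n − 1. ∎

The triangle on R is what makes this work. Without it, G has three vertices of degree 2 and all others have degree 3. Joining a new vertex to the vertices of smaller degree then gives a cubic graph, which is not refined at all. This is the obstruction noted in [KM]. With the triangle, the new vertex is joined to the other degree class instead.

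The intermediate graphs G(k, 2, 3) have maximum degree 4 and so fall within the scope of the classification in [KdM]. We claim no novelty for them. Their extensions have a vertex of degree n − 4 and minimum degree 4, so neither they nor their complements are covered by that classification.

**Proof of Theorem 2.** The upper bound is Lemma 6.

For the lower bounds, let G = G(k, ℓ, 12) with k ≥ 2, and put t = WL₁(G). By Proposition 7, Lemma 5 applies to the matching Y–Z. It gives a graph of the same order that is first distinguished from G in round t + 1.

The graph G has 6k + ℓ ≠ 4 vertices of degree 3. By Lemma 4, the partition πᵗ⁺¹(G⁺) is discrete, and Y and Z are classes of πᵗ(G⁺). So Lemma 5 also gives a graph that is first distinguished from G⁺ in round t + 2.

Inserting the values of t gives the following pairs.

| first graph of the pair | order n | distinguishing round |
|---|---|---|
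| G(k, 2, 12) | 6k + 14 | n − 1 |
| G(k, 2, 12)⁺ | 6k + 15 | n − 1 |
| G(k, 4, 12) | 6k + 16 | n − 1 |
| G(k, 4, 12)⁺ | 6k + 17 | n − 1 |
| G(k, 6, 12) | 6k + 18 | n − 2 |
| G(k, 6, 12)⁺ | 6k + 19 | n − 2 |

As k ranges over the integers at least 2, these rows cover every n ≥ 26. The first four rows cover the residues 2, 3, 4, 5 modulo 6.

The twist preserves degrees, and each graph is connected even without the edges between Y and Z. The graphs of even order have degrees 3 and 4. ∎

## 6. A small extremal pair

The following example shows that D(16) = 15. It does not depend on Sections 3–5 except for notation. Take eight pairs U₁, U₂, U₃, P₁, P₂, P₃, Y, Z, with

* the matchings U₁–U₂–U₃, P₁–P₂–P₃, P₃–Y, P₃–Z and Y–Z;
* the forks U₁ → (U₃, P₁), U₃ → (Y, Z) and P₁ → (Y, Z);
* all four edges between U₁ and P₂, and all four edges between U₂ and P₃.

The vertices of U₁P₃ have degree 5, and all others have degree 4. Lemma 3 gives the following run.

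| round | split | neutral | active |
|---|---|---|---|
| 1 | U₁P₃/U₂P₂U₃P₁YZ | U₂P₂U₃P₁YZ | 2U₂P₂ |
| 2 | U₂P₂/U₃P₁YZ | 3U₁P₃ | U₃P₁ |
| 3 | U₃P₁/YZ | U₂P₂ + 2YZ | 2U₁ |
| 4 | U₁/P₃ | U₂P₂ + U₃P₁ | P₂ |
| 5 | U₂/P₂ | U₁ + 2P₃ | U₃ |
| 6 | U₃/P₁ | U₂ + YZ | 2u₁ |
| 7 | u₁ | U₃ + P₂ | u₂ |
| 8 | u₂ | u₁ + P₃ | u₃ |
| 9 | u₃ | u₁ + u₂ | Y |
| 10 | Y/Z | 2u₃ + P₃ + Z | 2p₁ |
| 11 | p₁ | u₁′ + Y | p₂ |
| 12 | p₂ | p₁ + u₁ + u₁′ | p₃ |
| 13 | p₃ | p₂ + u₂ + u₂′ | y + z |

Round 14 splits both Y and Z and makes the partition discrete. By Lemma 5, twisting Y–Z gives a graph that is first distinguished from this one in round 15. Lemma 6 gives the matching upper bound.

## References

[CFI] J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12(4):389–410, 1992.

[IL] N. Immerman and E. Lander. Describing graphs: a first-order approach to graph canonization. In *Complexity Theory Retrospective*, 59–81. Springer, 1990.

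[KdM] S. Kiefer and T. D. de Mel. A classification of long-refinement graphs for Colour Refinement. arXiv:2510.20802, 2025.

[KM] S. Kiefer and B. D. McKay. The iteration number of Colour Refinement. In *ICALP 2020*, 73:1–73:19. arXiv:2005.10182.

[KV] A. Krebs and O. Verbitsky. Universal covers, color refinement, and two-variable counting logic: lower bounds for the depth. In *LICS 2015*, 689–700. arXiv:1407.3175.
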